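\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{col}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{examp}[thm]{Example}

\def\eps{\varepsilon}
\DeclareMathOperator{\piv}{piv}
\DeclareMathOperator{\pat}{pat}

\begin{document}

\title{Typical Ramsey properties of finite abelian groups: the random Rado theorem for many colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset of an abelian group is $(A,r)$-Rado if each of its $r$-colourings has a monochromatic solution to $Ax=0$ with distinct entries. Freschi, Hancock and Treglown studied the threshold for this property in random subsets of finite abelian groups. They located it subject to a supersaturation hypothesis and to conditions on how solutions overlap.

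We study the problem without such hypotheses, for every sufficiently large fixed number of colours. To each finite abelian group $G$ and each homogeneous linear system we attach a computable subgroup of $G$, its \emph{core}. We prove that the threshold in $G^n$ is, up to a constant factor, the one predicted by counting solutions over the core, unless the system belongs to an explicit family of \emph{star-like} systems. For every star-like system the prediction is wrong by an exponential factor, whatever the number of colours. This already happens for three-term progressions in $(\mathbb Z_2\times\mathbb Z_4)^n$. For partition regular matrices we also determine, in arbitrary finite abelian groups, the limit of the threshold exponent as the number of colours grows. Finally, we settle for all $r\ge2$ an example that Freschi, Hancock and Treglown showed to be beyond their method.
\end{abstract}
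\maketitle

\section{Introduction}

Rado~\cite{rado} determined which homogeneous systems of linear equations have a monochromatic solution in every finite colouring of $\mathbb N$. Versions of his theorem are known for abelian groups~\cite{deuber}, for vector spaces over finite fields~\cite{bdh}, and for many rings and modules~\cite{bk}. Each of them raises a probabilistic question: how sparse can a random subset be while keeping the Ramsey property?

For the integers this was answered by R\"odl and Ruci\'nski~\cite{rr97} and by Friedgut, R\"odl and Schacht~\cite{frs}. The threshold is the smallest density at which every projection of the system has as many expected solutions as the random set has expected elements. The same rule gives the threshold for Ramsey properties of random graphs~\cite{rr95}, with star forests as the essential exception.

Freschi, Hancock and Treglown~\cite{fht} set out to develop the corresponding theory for finite abelian groups. Their random Rado lemma confirms the rule under six conditions. For powers $G^n$ of a fixed group it applies whenever the matrix satisfies the columns condition modulo the exponent of $G$ and is \emph{abundant}, meaning that any two variables can be prescribed freely~\cite[Theorem~5.3]{fht}. Two obstacles stand between this and a general answer. The first is that a supersaturation theorem, such as that of Serra and Vena~\cite{sv}, must be supplied, and supersaturation may be false. The second is that torsion can force two variables to be congruent modulo a subgroup. Solutions then overlap heavily and their compatibility condition (A5) can fail. They ask whether this condition can be relaxed~\cite[Section~12.3]{fht}.

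The goal of this paper is to remove both obstacles when the number of colours is a large constant, which is the regime that partition regularity describes. Our main result, Theorem~\ref{thm:main}, applies to every finite abelian group $G$ and every system, apart from two trivial cases that we treat directly. It says the following.
\begin{itemize}
\item There is a subgroup $G_*\le G$, the core, such that boundedly many colours confine all monochromatic solutions to $G_*^n$, while supersaturation always holds inside $G_*^n$.
\item Unless the system is star-like, the threshold is given by the usual rule applied to $G_*^n$.
\item If the system is star-like, then for every number of colours the threshold is exponentially smaller than the rule predicts.
\end{itemize}
A system may be any subgroup of $G^k$, so the theorem also covers matrices over a ring acting on a finite module, another direction proposed in~\cite{fht}. Some lower bound on the number of colours is necessary (Example~\ref{ex:many}). We complement the theorem with a result for arbitrary finite abelian groups (Theorem~\ref{thm:all}) and with a criterion under which two colours suffice (Theorem~\ref{thm:two}).

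Several ingredients of the proofs have a history. Supersaturation comes from the Graham--Rothschild theorem~\cite{gr} and a standard averaging argument. The $1$-statements use hypergraph containers~\cite{bms,st} in the manner of Nenadov and Steger~\cite{ns}. The $0$-statements use grow sequences, as in~\cite{npss,ns}, with a weight similar to that of Shelah and Spencer~\cite{ss}. Lou, Wang, Wu and Yan~\cite{lwwy} recently used a related exploration for abundant systems over fields, in their work on canonical Rado thresholds. The main new difficulty here is that congruent variables produce arbitrarily large cliques in the random set at every constant multiple of the predicted threshold. We have to decide exactly when these cliques force a monochromatic solution.

\subsection{Organisation of the paper}
Section~\ref{sec:ap} illustrates our results with arithmetic progressions. Section~\ref{sec:core} introduces the core and proves supersaturation. The general theorems are stated in Section~\ref{sec:statements} and proved in Sections~\ref{sec:main} and~\ref{sec:other}. The applications are deduced in Section~\ref{sec:apps}, and Section~\ref{sec:end} records what remains open.

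\section{Arithmetic progressions in finite abelian groups}\label{sec:ap}

For a finite set $S$, let $S_p$ contain each element of $S$ independently with probability $p$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$. A subset of an abelian group is \emph{$(r,k)$-van der Waerden} if each of its $r$-colourings has a monochromatic arithmetic progression with $k$ distinct terms. For a finite abelian group $G$ and $k\ge3$, put
\begin{equation}\label{eq:rhok}
\rho_k(G):=\max_{1\le g\le k-1}|gG|^{-1/\lfloor (k-1)/g\rfloor}.
\end{equation}
Call $G$ \emph{$k$-exceptional} if all values of $g$ attaining this maximum exceed $(k-1)/2$ and give the same subgroup $gG$.

\begin{thm}\label{thm:ap}
Let $k\ge3$, let $G$ be a finite abelian group of exponent at least $k$, and let $\rho:=\rho_k(G)$. If $G$ is not $k$-exceptional, then for every sufficiently large $r$ there are $c,C>0$ such that
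$$\lim_{n\to\infty}\mathbb P[G^n_p\text{ is }(r,k)\text{-van der Waerden}]=\begin{cases}0&\text{if }p\le c\rho^n;\\1&\text{if }p\ge C\rho^n.\end{cases}$$
If $G$ is $k$-exceptional, then for every $r$ there is $\rho'<\rho$ such that the limit is $1$ when $p\ge(\rho')^n$.
\end{thm}

For instance, $\rho_3(G)=1/2$ both for $G=\mathbb Z_4$ and for $G=\mathbb Z_2\times\mathbb Z_4$. With many colours, $2^{-n}$ is the threshold for the first group. For the second it is never the threshold. If we allow a small error in the exponent, the distinction disappears and we can treat all groups.

\begin{thm}\label{thm:apall}
Let $k\ge3$ and $\eps>0$, and let $\Gamma=\Gamma_n$ be finite abelian groups with $|\Gamma|\to\infty$. For every fixed $r\ge3/\eps$,
$$\lim_{n\to\infty}\mathbb P[\Gamma_p\text{ is }(r,k)\text{-van der Waerden}]=\begin{cases}0&\text{if }p\le\rho_k(\Gamma)|\Gamma|^{-\eps};\\1&\text{if }p\ge\rho_k(\Gamma)|\Gamma|^{\eps}.\end{cases}$$
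\end{thm}

\section{Partition regularity and supersaturation}\label{sec:core}

Let $G$ be a finite abelian group and $k\ge2$. A \emph{system} over $G$ is a subgroup $\Lambda\le G^k$. The main example is $\Lambda_A(G):=\{x\in G^k:Ax=0\}$, where $A$ is an integer matrix with $k$ columns. For $W\subseteq[k]$ we write $\Lambda_W$ for the projection of $\Lambda$ to the coordinates in $W$. We call $\Lambda$ \emph{subdirect} if $\Lambda_{\{i\}}=G$ for all $i$.

We regard the points of $G^n$ as words of length $n$, and a $k$-tuple $x=(x_1,\dots,x_k)$ of points as an $n\times k$ array with columns $x_i$. It is a \emph{solution} of $\Lambda$ if all its rows lie in $\Lambda$. Thus the solutions of $\Lambda_A(G)$ are the solutions to $Ax=0$ in $G^n$. A solution is \emph{generic} if its rows generate $\Lambda$, and \emph{distinct} if its columns are pairwise different. A set $S\subseteq G^n$ is \emph{$(\Lambda,r)$-Rado} if each of its $r$-colourings has a monochromatic distinct solution.

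\subsection{The core}
The following colouring extends the familiar colouring of a vector by its first non-zero coordinate.

\begin{define}[Pivots]
An entry of a word $x$ over $G$ is a \emph{pivot} if it is not in the subgroup generated by the preceding entries. We write $\piv(x)$ for the sequence of pivots of $x$.
\end{define}

A word has at most $\log_2|G|$ pivots, so the number $P(G)$ of pivot sequences is finite. We write $x*y$ for concatenation. Deleting a non-pivot does not change the pivot sequence, and a non-pivot remains a non-pivot after concatenation or after applying a homomorphism. This gives the following.

\begin{fact}\label{fact:piv}
The sequence $\piv(x*y)$ is determined by $\piv(x)$ and $\piv(y)$. For a homomorphism $\psi$ defined on $G$, the sequence $\piv(\psi x)$ is determined by $\piv(x)$.\qed
\end{fact}

\begin{define}[Core]
A solution is \emph{aligned} if all its columns have the same pivot sequence. The \emph{core} $G_*$ of $\Lambda$ is the subgroup of $G$ generated by the entries of all aligned solutions, of all lengths. Put $\Lambda^*:=\Lambda\cap G_*^k$.
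\end{define}

Rows containing no pivot can be deleted, so only solutions with at most $k\log_2|G|$ rows are needed to compute $G_*$. By definition,
\begin{equation}\label{eq:outside}
\text{the colouring }\piv\text{ has no monochromatic solution in }G^n\setminus G_*^n.
\end{equation}
If $\Lambda$ contains all constant tuples then $G_*=G$. For a fixed integer matrix, Fact~\ref{fact:piv} shows that homomorphisms map cores into cores. Hence in that case the core of a direct sum is the direct sum of the cores.

\begin{lemma}\label{lem:core}
The system $\Lambda^*$ has an aligned generic solution each of whose columns generates $G_*$. In particular, $\Lambda^*$ is subdirect over $G_*$.
\end{lemma}
\begin{proof}
By Fact~\ref{fact:piv}, stacking aligned solutions gives an aligned solution. All columns of an aligned solution generate the same subgroup, so there is one whose columns generate $G_*$. Now append all elements of $\Lambda^*$ as further rows. This creates no pivots.
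\end{proof}

For $i\ne j$ let $K_{ij}:=\{\lambda_i:\lambda\in\Lambda^*,\ \lambda_j=0\}$. This subgroup has order $|\Lambda^*_{\{i,j\}}|/|G_*|$. By Goursat's lemma there are epimorphisms $\pi,\pi'$ from $G_*$ onto a common group, with kernels $K_{ij}$ and $K_{ji}$, such that
\begin{equation}\label{eq:goursat}
\Lambda^*_{\{i,j\}}=\{(\lambda_i,\lambda_j):\pi(\lambda_i)=\pi'(\lambda_j)\}.
\end{equation}

\begin{lemma}\label{lem:pair}
If $K_{ij}=K_{ji}=K$, then $\lambda_i-\lambda_j\in K$ for every $\lambda\in\Lambda^*$.
\end{lemma}
\begin{proof}
By~\eqref{eq:goursat} there is an automorphism $\alpha$ of $G_*/K$ with $\lambda_j+K=\alpha(\lambda_i+K)$ on $\Lambda^*$. Reduce the solution from Lemma~\ref{lem:core} modulo $K$. Its columns $i$ and $j$ have the same pivot sequence, and $\alpha$ maps the first column to the second. So $\alpha$ fixes every pivot. The pivots generate $G_*/K$, so $\alpha$ is the identity.
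\end{proof}

\subsection{Supersaturation}
We use the Graham--Rothschild theorem~\cite{gr} in the following form. For all $a\le b$ and $r$ there is $n$ such that, whenever the partitions of $[n]$ into $a$ parts are $r$-coloured, some partition into $b$ parts has all its coarsenings into $a$ parts of one colour. It implies that every colouring looks like a function of $\piv$ on a suitable subgroup.

\begin{lemma}\label{lem:canonical}
For every finite abelian group $G$ and all $r,T\in\mathbb N$ there is $n$ with the following property. For every $r$-colouring $f$ of $G^n$ there is an $n\times T$ integer matrix $M$, with all unit vectors among its rows, such that for $x\in G^T$ the colour $f(Mx)$ depends only on $\piv(x)$.
\end{lemma}
\begin{proof}
Choose $s\ge2$ with $sG=0$. Define words $w(x)$ recursively by $w(\emptyset):=(0)$ and
$$w(x*g):=w(x)*(w(x)+g)*\dots*(w(x)+(s-1)g).$$
The entries of $w(x)$ form the subgroup generated by $x$. On $G^T$ we have $w(x)=M_0x$, where the rows of $M_0$ list $\{0,\dots,s-1\}^T$.

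Let the \emph{pattern} $\pat(y)$ of a word be the list of its distinct entries in order of first occurrence. Then $\pat(w(x*g))$ is determined by $\pat(w(x))$ and $g$, and it equals $\pat(w(x))$ if $g$ is not a pivot. So $\pat(w(x))$ depends only on $\piv(x)$.

Order the parts of every partition by their least elements. The words of length $n$ with a given pattern of length $a$ then correspond to the partitions of $[n]$ into $a$ parts. A partition into $b$ parts defines a map $Q:G^b\to G^n$, which copies the $i$th entry to all positions in the $i$th part. Such maps preserve patterns and are closed under composition. Applying the Graham--Rothschild theorem once for each of the finitely many patterns, we obtain, for large $n$, such a map $Q:G^{s^T}\to G^n$ for which $f(Qy)$ depends only on $\pat(y)$. Take $M:=QM_0$.
\end{proof}

Applying such a matrix $M$ to every column of an array does not change the subgroup generated by the rows. In particular, it preserves generic solutions.

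\begin{lemma}\label{lem:supersat}
For every system $\Lambda$ and every $r$ there is $T$ such that each $r$-colouring of $G_*^T$ has a monochromatic generic solution of $\Lambda^*$. Moreover, for every $n$, each $r$-colouring of $G_*^n$ has at least $|\Lambda^*|^{n-T}$ monochromatic solutions.
\end{lemma}
\begin{proof}
The first assertion follows from Lemmas~\ref{lem:core} and~\ref{lem:canonical}. For the second, let $M$ be a uniformly random $n\times T$ matrix modulo the exponent of $G$, and pull the colouring back along $M$. For some generic solution $x$ in $G_*^T$, the solution $Mx$ is monochromatic. There are at most $|\Lambda^*|^T$ candidates for $x$, and for each fixed candidate $Mx$ is a uniformly random solution in $G_*^n$. The union bound completes the proof.
\end{proof}

\section{The random Rado theorem for finite abelian groups}\label{sec:statements}

\subsection{Definitions and main statement}
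Two cases are trivial once $r\ge P(G)$. If $\lambda_i=\lambda_j$ on $\Lambda^*$ for some $i\ne j$, then the colouring $\piv$ shows that $G^n$ itself is not $(\Lambda,r)$-Rado. If $\Lambda^*=G_*^k$ with $G_*\ne0$, then a set is not Rado when it misses $G_*^n$, and is Rado when it has more than $r(k-1)$ points there. So the threshold is $|G_*|^{-n}$. We call all other systems \emph{proper}.

\begin{define}[Predicted threshold and tight sets]
For a proper system let
$$\rho:=\max_{W\subseteq[k],\ |W|\ge2}\left(\frac{|G_*|}{|\Lambda^*_W|}\right)^{1/(|W|-1)}.$$
Thus every non-empty $W\subseteq[k]$ satisfies
\begin{equation}\label{eq:tight}
|\Lambda^*_W|\,\rho^{|W|-1}\ge|G_*|.
\end{equation}
We call $W$ \emph{tight} if equality holds. In particular, singletons are tight.
\end{define}

In the notation of~\cite{fht} we have $\rho^n=\hat p(A,G_*^n)$. Since $\Lambda^*\ne G_*^k$, we have $\rho>1/|G_*|$. By Lemma~\ref{lem:pair} every $K_{ij}$ is non-trivial, so $\rho<1$.

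\begin{define}[Star-like systems]
A proper system is \emph{star-like} if there is a subgroup $K\le G_*$ of order $1/\rho$ such that $\lambda_i-\lambda_j\in K$ for all $\lambda\in\Lambda^*$ whenever $i$ and $j$ lie in a common tight set.
\end{define}

To explain the name, think of a coset of $K^n$ as the set of edges at one vertex of a graph.

\begin{thm}[Random Rado theorem for $G^n$]\label{thm:main}
Let $\Lambda$ be a proper system over a finite abelian group $G$.
\begin{itemize}
\item[(i)] For every $r$ there is $C>0$ such that w.h.p.\ $G^n_p$ is $(\Lambda,r)$-Rado if $p\ge C\rho^n$.
\item[(ii)] If $\Lambda$ is not star-like, then there are $r_0$ and $c>0$ such that w.h.p.\ $G^n_p$ is not $(\Lambda,r)$-Rado if $r\ge r_0$ and $p\le c\rho^n$.
\item[(iii)] If $\Lambda$ is star-like, then for every $r$ there is $\rho'<\rho$ such that w.h.p.\ $G^n_p$ is $(\Lambda,r)$-Rado if $p\ge(\rho')^n$.
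\item[(iv)] For every $\rho'<\rho$ there is $r_0$ such that w.h.p.\ $G^n_p$ is not $(\Lambda,r)$-Rado if $r\ge r_0$ and $p\le(\rho')^n$.
\end{itemize}
\end{thm}

\begin{examp}
Consider $2x-2y=z$ over $\mathbb Z_2\times\mathbb Z_3$. Subdirectness forces $G_*=2G_*$, and the rows $(1,1,0)$ and $(2,0,1)$ form an aligned solution over $\mathbb Z_3$. So $G_*=\mathbb Z_3$, and the threshold for many colours is $3^{-n/2}$. Supersaturation fails in $G^n$ here.
\end{examp}

\begin{examp}\label{ex:many}
The constant $r_0$ in (ii) cannot be bounded in terms of the matrix. Consider the equations $x-2y+z=0$ and $5x=5y$ over $G=\mathbb Z_5\times\mathbb Z_2^m$. Then $G_*=G$ and $\rho=5^{-1/2}$, so the system is not star-like. The solutions are the progressions inside the $2^{mn}$ cosets of $\mathbb Z_5^n$. Given $r$, Lemma~\ref{lem:supersat} provides a Rado set $F=\mathbb Z_5^T$, which we embed in $\mathbb Z_5^n$. If $2^m>5^{|F|}$, then already for $p=5^{-n}$ the random set w.h.p.\ contains one of the $2^{mn}$ disjoint translates of $F$ by elements of $\mathbb Z_2^{mn}$.
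\end{examp}

\subsection{Arbitrary finite abelian groups}
Fix a non-zero integer matrix $A$ with $k$ columns. As in~\cite{fht}, for a finite abelian group $S$ let
$$\hat p(A,S):=\max_{|W|\ge2}\bigl(|S|/|\Lambda_A(S)_W|\bigr)^{1/(|W|-1)}.$$
Write a finite abelian group $\Gamma$ as a direct sum of cyclic groups of prime power order. Let $\Gamma^{(L)}$ be the subgroup obtained by replacing every summand of order at most $L$ by its core.

Call a sequence $(\Gamma_n)$ with $|\Gamma_n|\to\infty$ \emph{convergent} if, for all $L$ and $W$, the logarithms to base $|\Gamma_n|$ of $|\Gamma_n^{(L)}|$ and $|\Lambda_A(\Gamma_n^{(L)})_W|$ converge. Every sequence with $|\Gamma_n|\to\infty$ has a convergent subsequence. The limits are non-increasing in $L$, so we may define
$$\theta:=\lim_{L\to\infty}\lim_{n\to\infty}\frac{\log\bigl(1/\hat p(A,\Gamma_n^{(L)})\bigr)}{\log|\Gamma_n|}.$$

\begin{thm}\label{thm:all}
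Let $(\Gamma_n)$ be convergent and let $\eps>0$. Suppose that $A$ is partition regular in $\mathbb N$, or that the groups $\Gamma_n$ have bounded exponent.
\begin{itemize}
\item[(i)] If $\eps<\theta$ and $p\ge|\Gamma_n|^{-\theta+\eps}$, then for every $r$ w.h.p.\ $(\Gamma_n)_p$ is $(A,r)$-Rado.
\item[(ii)] There is $r_0$ such that if $r\ge r_0$ and $p\le|\Gamma_n|^{-\theta-\eps}$, then w.h.p.\ $(\Gamma_n)_p$ is not $(A,r)$-Rado.
\end{itemize}
\end{thm}

\subsection{Two colours}
The next result allows congruences between variables, provided one variable is free of them.

\begin{thm}\label{thm:two}
Let $\Lambda$ be a proper system with $G_*=G$. Suppose that $X$ is a tight set with $|X|\ge4$ whose only proper tight subsets are singletons. Suppose also that some $j\in X$ satisfies $\Lambda_{W\cup\{j\}}=\Lambda_W\times G$ for every non-empty $W\subsetneq X\setminus\{j\}$. Then the conclusion of Theorem~\ref{thm:main}(ii) holds with $r_0=2$.
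\end{thm}

The paper~\cite{fht} closes with the following matrix, for which its condition (A5) fails.

\begin{col}\label{col:128}
Let $B=(4\ \ {-4}\ \ 63\ \ 65)$ and $r\ge2$. There are $c,C>0$ such that
$$\lim_{n\to\infty}\mathbb P[(\mathbb Z_{128})^n_p\text{ is }(B,r)\text{-Rado}]=\begin{cases}0&\text{if }p\le c\,128^{-2n/3};\\1&\text{if }p\ge C\,128^{-2n/3}.\end{cases}$$
\end{col}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

For the $1$-statements we may restrict attention to $G_*^n$. For the $0$-statements we may do so as well, after spending $P(G)$ separate colours as in~\eqref{eq:outside}. So throughout this section we assume that $G=G_*$ and $\Lambda=\Lambda^*$, and we write $Z:=G^n_p$. By monotonicity we may take $p$ equal to the bound in each statement.

\subsection{Proof of the $1$-statements}
For a hypergraph $\mathcal H$, let $\Delta_\ell(\mathcal H)$ be the largest number of edges containing a set of $\ell$ vertices. The following is~\cite[Theorem~2.2]{bms}, applied to the family of sets that span at least $\eps e(\mathcal H)$ edges.

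\begin{thm}[Balogh, Morris and Samotij]\label{thm:bms}
For all $m\in\mathbb N$ and $a,\eps>0$ there is $C_0$ such that the following holds. Let $\mathcal H$ be $m$-uniform and let $\tau\in(0,1)$ satisfy $\Delta_\ell(\mathcal H)\le a\tau^{\ell-1}e(\mathcal H)/v(\mathcal H)$ for all $\ell\in[m]$. Then every independent set $I$ has a subset $S$ with $|S|\le C_0\tau v(\mathcal H)$ and $I\subseteq S\cup f(S)$, where $f(S)$ depends only on $S$ and spans fewer than $\eps e(\mathcal H)$ edges.
\end{thm}

\subsubsection{A transference lemma}
For part (iii) we will colour tuples of points rather than points, so we work in some generality. Let $E$ be a finite abelian group, $\Omega$ a finite set and $m\ge2$. Let $\mathcal T$ be a set of pairs $(\Sigma,\omega)$, where $\Sigma\le E^m$ is subdirect and $\omega\in\Omega^m$. A solution $y$ of $\Sigma$ \emph{realises} $(\Sigma,\omega)$ in a colouring if $y_i$ has colour $\omega_i$ for every $i$. Call $\mathcal T$ \emph{unavoidable} if, for some $T$, in every $\Omega$-colouring of $E^T$ some member of $\mathcal T$ is realised by a generic solution.

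\begin{lemma}\label{lem:transfer}
Let $\mathcal T$ be unavoidable. Let $1/|E|<\sigma<1$ satisfy $|\Sigma_W|\sigma^{|W|-1}\ge|E|$ for all $(\Sigma,\omega)\in\mathcal T$ and all non-empty $W\subseteq[m]$. Then there is $C$ such that the following holds for $q\ge C\sigma^n$. Suppose that a random set $Y\subseteq E^n$ satisfies
\begin{equation}\label{eq:spread}
\mathbb P[S\subseteq Y,\ Y\cap D=\emptyset]\le(eq)^{|S|}\exp\bigl(-q|D|+o(q|E|^n)\bigr)
\end{equation}
uniformly over $S,D\subseteq E^n$. Then w.h.p., in every $\Omega$-colouring of $Y$, some member of $\mathcal T$ is realised by a distinct solution.
\end{lemma}
\begin{proof}
Put $N:=|E|^n$. The averaging in Lemma~\ref{lem:supersat} gives a constant $\delta>0$ such that, in every colouring of $E^n$, some $(\Sigma,\omega)\in\mathcal T$ is realised by at least $\delta|\Sigma|^n$ solutions.

For each $\Sigma$, let $\mathcal H_\Sigma$ have vertex set $[m]\times E^n$ and an edge $\{(i,y_i):i\in[m]\}$ for every distinct solution $y$. The proportion of solutions with $y_i=y_j$ is at most $(|E|/|\Sigma_{\{i,j\}}|)^n\le\sigma^n$. Hence $e(\mathcal H_\Sigma)=(1-o(1))|\Sigma|^n$, and
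$$\Delta_\ell(\mathcal H_\Sigma)\le\max_{|W|=\ell}\left(\frac{|\Sigma|}{|\Sigma_W|}\right)^n\le2m\sigma^{n(\ell-1)}\frac{e(\mathcal H_\Sigma)}{v(\mathcal H_\Sigma)}.$$
We apply Theorem~\ref{thm:bms} with $\tau:=\sigma^n$ and $\eps:=\delta/4$.

Suppose that a colouring of $Y$ violates the conclusion. For $t=(\Sigma,\omega)\in\mathcal T$, the set of pairs $(i,y)$ with $y\in Y$ of colour $\omega_i$ is independent in $\mathcal H_\Sigma$. Let $S_t$ be its subset given by Theorem~\ref{thm:bms}, and let $C_t:=S_t\cup f(S_t)$. Since $|S_t|=o(N)$, the set $C_t$ contains at most $\delta|\Sigma|^n/2$ solutions, distinct or not.

Call a colour $\alpha$ \emph{available} at $y\in E^n$ if $(i,y)\in C_t$ whenever $t=(\Sigma,\omega)\in\mathcal T$ and $\omega_i=\alpha$. Let $D$ be the set of points with no available colour. Then $D$ is determined by $(S_t)_{t\in\mathcal T}$, and $Y\cap D=\emptyset$. Give every point outside $D$ an available colour and colour $D$ arbitrarily. By the choice of $\delta$ and subdirectness, $\delta\le\delta/2+m|D|/N$. So $|D|\ge\delta N/(2m)$.

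Let $S\subseteq Y$ be the set of points that occur in some $S_t$. Then $|S|\le s_0:=C_1\sigma^nN$ for a constant $C_1$. Given $S$, there are at most $L^{|S|}$ choices for $(S_t)_{t\in\mathcal T}$, where $L:=2^{m|\mathcal T|}$. By~\eqref{eq:spread}, the failure probability is at most
$$\sum_{s\le s_0}\binom Ns(eLq)^se^{-\delta qN/(3m)}\le(s_0+1)\left(\frac{e^2LqN}{s_0}\right)^{s_0}e^{-\delta qN/(3m)}.$$
Since $qN/s_0\ge C/C_1$ and $qN\to\infty$, this tends to $0$ if $C$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Take $E:=G$, $\Omega:=[r]$ and $\mathcal T:=\{(\Lambda,(\alpha,\dots,\alpha)):\alpha\in[r]\}$. This family is unavoidable by Lemma~\ref{lem:supersat}. Apply Lemma~\ref{lem:transfer} with $\sigma:=\rho$, $q:=p$ and $Y:=Z$.
\end{proof}

\subsubsection{Star-like systems}
Slightly below $\rho^n$, most cosets of $K^n$ contain no point of $Z$, but many still contain a large constant number. We find a monochromatic solution among these crowded cosets.

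\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $K$ witness that $\Lambda$ is star-like, so $|K|=1/\rho$ and $0\ne K\ne G$. Put $i\sim j$ if $\lambda_i-\lambda_j\in K$ for all $\lambda\in\Lambda$. Let $B_1,\dots,B_m$ be the equivalence classes, and let $a(i)$ be the index of the class of $i$. By~\eqref{eq:tight}, each $\Lambda_{B_a}$ consists of \emph{all} tuples whose entries are congruent modulo $K$. No set meeting two classes is tight, so there is $\kappa>1$ with
\begin{equation}\label{eq:kappa}
|\Lambda_W|\ge\kappa|G||K|^{|W|-1}\quad\text{whenever $W$ meets two classes.}
\end{equation}

If $m=1$, it suffices that some coset of $K^n$ contains $rk$ points of $Z$. The cosets are disjoint, so this holds w.h.p.\ for $p=(\rho')^n$ if $\rho'<\rho$ satisfies $|G/K|(|K|\rho')^{rk}>1$. We may therefore assume that $m\ge2$.

Take $T$ from Lemma~\ref{lem:supersat}, and put $I:=K^T$ and $t:=|I|$. Let $E\le G^I$ consist of the tuples whose entries are congruent modulo $K$, so $|E|=|G||K|^{t-1}$. A point of $E^n$ is an $I$-indexed tuple of points in one coset of $K^n$. Let $\Omega:=[r]^I$. For every $\phi:[k]\to I$ that is injective on each class, define
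$$\Sigma^\phi:=\bigl\{(y^1,\dots,y^m)\in E^m:\bigl(y^{a(i)}_{\phi(i)}\bigr)_{i\in[k]}\in\Lambda\bigr\}.$$
Let $\mathcal T$ consist of all pairs $(\Sigma^\phi,\omega)$ for which $\omega_{a(i)}(\phi(i))$ does not depend on $i$.

For non-empty $V\subseteq[m]$ and $W:=\bigcup_{a\in V}B_a$ we have $|\Sigma^\phi_V|=|\Lambda_W||K|^{t|V|-|W|}$. So $\Sigma^\phi$ is subdirect, and~\eqref{eq:kappa} gives $|\Sigma^\phi_V|\ge\kappa|E||K|^{t(|V|-1)}$ when $|V|\ge2$. Also $1/|E|<|K|^{-t}$. Hence some $\sigma<|K|^{-t}$ satisfies the numerical hypotheses of Lemma~\ref{lem:transfer}.

\smallskip
{\bf The family $\mathcal T$ is unavoidable.} By Lemma~\ref{lem:canonical} for the group $E$, it suffices to consider colourings of words over $E$ of the form $y\mapsto f(\piv(y))$, and to find the required generic solution with a bounded number of rows. (We can pad it with zero rows.)

Fix coset representatives for $K^T$ in $G^T$, and write each $z\in G^T$ as $z=\bar z+\iota(z)$ with $\bar z$ a representative and $\iota(z)\in I$. Let $y(\bar z):=(\bar z+u)_{u\in I}\in E^T$. Let $\mathbf e$ be a word listing all elements of $E$. Give $z$ the colour
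$$f\bigl(\piv(y(\bar z)*\mathbf e)\bigr)(\iota(z))\in[r].$$
By the choice of $T$ there is a monochromatic generic solution $(z_1,\dots,z_k)$ of $\Lambda$. It is distinct because $\Lambda$ is proper. Since $\bar z_i$ depends only on $a(i)$, the map $\phi(i):=\iota(z_i)$ is injective on each class. Put $y^{a(i)}:=y(\bar z_i)$. Then $(y^1,\dots,y^m)$ is a solution of $\Sigma^\phi$ in $E^T$.

Let $E_a\le E$ be generated by the $T$ entries of the word $y^a$. As $(z_1,\dots,z_k)$ is generic, the projection of $E_a$ to the positions $\phi(B_a)$ is $\Lambda_{B_a}$. It follows that for every $a$ and every $h\in E$ there is an element of $\Sigma^\phi$ whose $a$th entry is $h$ and whose $a'$th entry lies in $E_{a'}$ for all $a'\ne a$. Indeed, the entries of $h$ in the positions $\phi(B_a)$ extend to some $\lambda\in\Lambda$, and each $\lambda_{B_{a'}}$ lifts to $E_{a'}$.

For $a=1,\dots,m$ in turn, append such a row for each entry $h$ of $\mathbf e$, in order. Then append all elements of $\Sigma^\phi$. The result is a generic solution of $\Sigma^\phi$ of bounded length. Its $a$th column starts with $y^a$, continues with elements of $E_a$, and then contains $\mathbf e$, after which no pivot can occur. So this column has colour $\omega_a:=f(\piv(y^a*\mathbf e))$. As $\omega_{a(i)}(\phi(i))$ is the colour of $z_i$, we have $(\Sigma^\phi,\omega)\in\mathcal T$, as required.

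\smallskip
{\bf The random set of tuples.} Choose $\rho'$ with $\sigma^{1/t}<\rho'<\rho$, and let $p:=(\rho')^n$. For each coset of $K^n$ containing exactly $t$ points of $Z$, index these points by $I$ uniformly at random. Let $Y\subseteq E^n$ be the set of resulting tuples. All but $o(|E|^n)$ tuples consist of $t$ different points, and each of these lies in $Y$ with probability
$$q:=p^t(1-p)^{|K|^n-t}/t!=\omega(\sigma^n).$$
Different cosets behave independently, and each contributes at most one tuple. Also, a coset carries at most $|K|^{nt}\le1/q$ tuples. Discarding the tuples of $D$ that share a coset with a tuple of $S$ therefore gives~\eqref{eq:spread}.

An $r$-colouring of $Z$ induces an $\Omega$-colouring of $Y$. By Lemma~\ref{lem:transfer}, w.h.p.\ in every such colouring some member of $\mathcal T$ is realised by $m$ different tuples of $Y$. These lie in different cosets, so the points selected by $\phi$ form a monochromatic distinct solution of $\Lambda$.
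\end{proof}

\subsection{Proof of the $0$-statements}
Part (iv) follows from a simple bound that we will use again.

\begin{lemma}\label{lem:sunflower}
Let $S$ be a finite abelian group, $\Sigma\le S^k$ and $W\subseteq[k]$ with $|W|\ge2$. Put $d:=p^{|W|-1}\max_{i\in W}|\Sigma_W|/|\Sigma_{\{i\}}|$. Then $S_p$ is $(\Sigma,r)$-Rado with probability at most $|S|(kd)^r$.
\end{lemma}
\begin{proof}
A $(\Sigma,r)$-Rado set is also $(\Sigma_W,r)$-Rado. Take a minimal subset with the latter property, remove a point $v$, and colour the rest without a monochromatic distinct solution. Every colour of $v$ completes such a solution. So $v$ lies in $r$ distinct solutions of $\Sigma_W$ that pairwise meet only in $v$. The expected number of such configurations is at most $|S|(kd)^r$.
\end{proof}

To obtain (iv), apply this to the group of solutions in $S=G^n$ and a tight set $W$ with $|W|\ge2$. Then $d\le(\rho'/\rho)^n$, so it suffices that $|G|(\rho'/\rho)^r<1$. The rest of the section is devoted to (ii).

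\subsubsection{The probabilistic lemma}
For a finite set $U\subseteq G^n$, let $R(U)\le G^U$ be generated by the rows of the array whose columns are the points of $U$. For disjoint sets $\beta,N\subseteq G^n$ define
$$F(N\mid\beta):=\{\lambda_N:\lambda\in R(\beta\cup N),\ \lambda_\beta=0\}.$$
This group measures the freedom left to $N$ by all its linear relations with $\beta$. Given a tight set $X$ and a non-empty $W\subsetneq X$, put
$$\Phi_W:=\{\lambda_{X\setminus W}:\lambda\in\Lambda_X,\ \lambda_W=0\}\qquad\text{and}\qquad g(W):=\frac{|G|}{|\Lambda_W|\rho^{|W|-1}}.$$
Thus $g(W)\le1$, with equality exactly when $W$ is tight. The following properties are immediate from the definitions.

\begin{fact}\label{fact:F}
\leavevmode
\begin{itemize}
\item[(a)] If $\beta\subseteq\beta'$, then $F(N\mid\beta')\le F(N\mid\beta)$.
\item[(b)] If $N'\subseteq N$, then $F(N'\mid\beta)$ is the projection of $F(N\mid\beta)$ to $N'$.
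\item[(c)] If $x$ is a distinct solution of $\Lambda_X$, then $F(x_{X\setminus W}\mid x_W)\le\Phi_W$. Also $|\Phi_W|\rho^{|X\setminus W|}=g(W)$.\qed
\end{itemize}
\end{fact}

Put $b:=2k$. A \emph{step} is a pair $(\beta,N)$ of disjoint non-empty sets of at most $b$ points each. We call $\beta$ its \emph{base} and $|F(N\mid\beta)|\rho^{|N|}$ its \emph{weight}. A step is \emph{degenerate} if its weight is less than $1$. Only finitely many weights are possible, so there is a constant $\gamma<1$ that bounds the weight of every degenerate step.

A \emph{grow sequence} starts with one point, the \emph{root}, and then performs steps $(\beta,N)$ in which $\beta$ consists of earlier points and $N$ of new points. Its \emph{weight} is $|G|\rho$ times the product of the weights of its steps. At any moment, a point already added is \emph{active} if it lies in the base of a future step. The \emph{width} is the largest number of simultaneously active points.

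\begin{lemma}[Probabilistic lemma]\label{lem:prob}
For all $w\in\mathbb N$ and $\gamma'<1$ there is $c>0$ such that, for $p=c\rho^n$, w.h.p.\ $Z$ contains no grow sequence of width at most $w$ and weight at most $\gamma'$.
\end{lemma}
\begin{proof}
Number the points in order of addition. For each step, record which active points form its base, the size of $N$, the group $R(\beta\cup N)$, and which points are active afterwards. There are at most $Q^\ell$ records of length $\ell$, for some $Q=Q(G,k,w)$.

Given the record and the earlier points, each row of $N$ is confined to one coset of $F(N\mid\beta)$. So there are at most $|F(N\mid\beta)|^n$ choices for $N$. For $c\le1$, the expected number of sequences in $Z$ with a given record of weight at most $\gamma'$ is therefore at most
$$|G|^np\prod_{(\beta,N)}|F(N\mid\beta)|^np^{|N|}\le(\gamma')^nc^\ell.$$
Take $c:=1/(2Q)$ and sum over all records.
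\end{proof}

\subsubsection{Exploring the random set}
Let $K\le G$ be trivial or of order $1/\rho$; by a \emph{coset} we mean a coset of $K^n$. Suppose that some steps have been declared \emph{permitted}, and that each of them has weight at most $1$ and has its base inside one coset.

Choose an unexplored point of $Z$ as a root, and grow a sequence from it using unexplored points of $Z$. The first point of the sequence in any coset is the \emph{leader} of that coset. At each moment, perform a step of the first type in the following list that is available.
\begin{itemize}
\item[(1)] Any degenerate step.
\item[(2)] A \emph{coset step} $(\{u\},\{v\})$, where $u$ is a leader and $v$ lies in its coset.
\item[(3)] A permitted step.
\end{itemize}
A coset step has $F(v\mid u)\le K$, so its weight is at most $1$. When no step is available, the points of the sequence form a \emph{component}, and we start again with a new root. Call a point \emph{special} if it is a root or is added in a degenerate step.

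\begin{lemma}\label{lem:special}
There are constants $D_0$ and $c>0$ such that, for $p=c\rho^n$, w.h.p.\ every component has at most $D_0$ special points.
\end{lemma}
\begin{proof}
Choose $D$ with $|G|\gamma^D\le1/2$. Suppose that some component has at least $D$ degenerate steps. We extract a grow sequence of width at most $Db(k+2)$ containing the first $D$ of them. Its weight is at most $1/2$, so the result then follows from Lemma~\ref{lem:prob}, with $D_0:=Db$.

Let $u$ be a non-special point in the base of one of these $D$ steps, and let $S_0$ be the step that added it. Given a non-degenerate step $S_i$, let $C_i$ be the coset containing its base, and let $S_{i+1}$ be the step that added the leader of $C_i$. (We count the choice of the root as a step.) Stop on reaching the root or a degenerate step.

Coset steps have priority over permitted steps. So every point in the base of $S_i$ was added by $S_{i+1}$, by a degenerate step, or by a coset step based at the leader of $C_i$. The \emph{history} of $u$ consists of the non-degenerate steps $S_i$ together with these coset steps.

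Keep the root, the first $D$ degenerate steps, and the histories of all non-special points in their bases, in the original order. This is a grow sequence. In one history, $S_i$ and its associated coset steps use at most $k+1$ base points in total. These lie in $C_i$, so they are added no earlier than $S_{i+1}$, and they are needed for this purpose only until $S_i$. These time intervals are disjoint for different $i$. Hence each of the at most $Db$ histories keeps at most $k+1$ points active at a time. The degenerate steps keep at most $Db$ further points active.
\end{proof}

\subsubsection{The deterministic lemma}
Together with Lemma~\ref{lem:special}, the next lemma proves Theorem~\ref{thm:main}(ii).

\begin{lemma}[Deterministic lemma]\label{lem:det}
If $\Lambda$ is not star-like, then $K$ and the permitted steps can be chosen so that the following holds. If every component has at most $D_0$ special points, then $Z$ is not $(\Lambda,D_0+k)$-Rado.
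\end{lemma}
\begin{proof}
Reserve $D_0$ colours for the special points, and use each of them at most once in each component. The other points will receive colours from $[k]$. Note that $|K_{ij}|=1/\rho$ whenever $\{i,j\}$ is tight.

\smallskip
{\bf Case 1: the subgroups $K_{ij}$ with $\{i,j\}$ tight are not all equal.} By~\eqref{eq:goursat} and Lemma~\ref{lem:pair}, there are epimorphisms $\pi_1,\pi_2$ from $G$, with different kernels $K_1,K_2$ of order $1/\rho$, such that one of the following holds.
\begin{itemize}
\item[(a)] The maps have the same target, and $\pi_1(\lambda_i)=\pi_2(\lambda_j)$ on $\Lambda$ for some $i\ne j$.
\item[(b)] For each $\alpha\in\{1,2\}$ there are $i\ne j$ with $\pi_\alpha(\lambda_i)=\pi_\alpha(\lambda_j)$ on $\Lambda$. In this case we regard the two targets as disjoint sets.
\end{itemize}
View each $z\in Z$ as an arc from $\pi_1(z)$ to $\pi_2(z)$. Take $K:=0$, and permit the step $(\{u\},\{v\})$ whenever the arcs $u$ and $v$ share an end. Then $F(v\mid u)$ lies in $K_1$ or $K_2$, so the weight is at most $1$. Arcs in different components share no end.

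If both ends of an arc $v$ belong to earlier arcs $u,u'$, then $F(v\mid\{u,u'\})\le K_1\cap K_2$, so a degenerate step is available. Thus every non-special arc has exactly one new end when it is added. In particular, the non-special arcs form a forest.

In case (a), properly $2$-colour the vertices of the forest and give each non-special arc the colour of its tail. In a distinct solution $x$, the tail of $x_i$ is the head of $x_j$, so $x_i$ and $x_j$ have different colours. In case (b), give a non-special arc $v$ the colour $\alpha$ for which $\pi_\alpha(v)$ was new. Then $\pi_\alpha$ is injective on the points of colour $\alpha$, and both maps are injective on each reserved colour. Again there is no monochromatic distinct solution.

\smallskip
{\bf Case 2: the subgroups $K_{ij}$ with $\{i,j\}$ tight are all equal.} Let $K$ be their common value, with $K:=0$ if no pair is tight. Partition $[k]$ into \emph{classes} by putting $i$ and $j$ together if $\lambda_i-\lambda_j\in K$ on $\Lambda$. By Lemma~\ref{lem:pair}, every tight pair lies in one class.

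Some tight set does not lie in one class. If $K\ne0$, this is because $\Lambda$ is not star-like. If $K=0$, it is because the classes are singletons. Let $X$ be a minimal such set. Then $|X|\ge3$ and
\begin{equation}\label{eq:minimal}
\text{every tight }W\subsetneq X\text{ lies in one class.}
\end{equation}
In the rest of the proof, a solution means a distinct solution of $\Lambda_X$ in $Z$. It suffices to make no such solution monochromatic.

Permit the steps $(x_W,x_{X\setminus W})$, where $x$ is a solution and $W\subsetneq X$ is tight. This is allowed by~\eqref{eq:minimal} and Fact~\ref{fact:F}(c). For non-tight $W$ the same step is degenerate. So the first component that meets a solution contains all of it.

Colour the non-special points in the order of exploration. If a step adds at least two points, give them different colours. If it adds a single point, use colour $1$ unless this completes a monochromatic solution, in which case use colour $2$.

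Suppose for a contradiction that a solution $x$ is monochromatic. It has no special point, and no step adds two of its points. Let $v=x_j$ be its last point, added in the step $(\beta,N)$, and let $W:=X\setminus\{j\}$. No degenerate step was available at that moment, so $W$ is tight. By~\eqref{eq:minimal} it lies in one class, which does not contain $j$. As $|W|\ge2$, we have $K\ne0$. Furthermore, \eqref{eq:minimal} shows that
\begin{equation}\label{eq:unique}
X\setminus\{h\}\text{ is not tight for any }h\in W.
\end{equation}

We claim that $N=\{v\}$. Otherwise $(\beta,N)=(x'_{W'},x'_{X\setminus W'})$ for a solution $x'$ and a tight set $W'$ with $|X\setminus W'|\ge2$. Say $v=x'_h$. The step $(\beta\cup x_W,N)$ is not degenerate, so Fact~\ref{fact:F}(a),(c) gives $F(N\mid\beta\cup x_W)=\Phi_{W'}$. Projecting to $v$, we obtain
$$\frac{|\Lambda_{W'\cup\{h\}}|}{|\Lambda_{W'}|}=|F(v\mid\beta\cup x_W)|\le|\Phi_W|=\frac1\rho.$$
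So $W'\cup\{h\}$ is a tight proper subset of $X$. By~\eqref{eq:minimal}, the point $v$ lies in the coset of $\beta$. Then a coset step was available and had priority. This contradiction proves the claim.

By the colouring rule, $x$ has colour $2$, and $v$ lies in a solution $x'$ whose other points are earlier and have colour $1$. No degenerate step was available when $v$ was added, so~\eqref{eq:unique} forces $v=x'_j$. The tuples $x_W$ and $x'_W$ are monochromatic in different colours, and hence disjoint.

Consider the last step that added a point of $x_W\cup x'_W$. The remaining argument is symmetric in $x$ and $x'$, so say this step added $u=x'_h$. It added no other point of the monochromatic tuple $x'_W$. Since $|W|\ge2$, the coset of $u$ had therefore been entered before. So this was a coset step, and all points of $\beta':=(x_W\cup x'_W)\setminus\{u\}$ are earlier than $u$.

Let $\lambda\in R(\beta'\cup\{u,v\})$ vanish on $\beta'$. Its restrictions to $x$ and to $x'$ both lie in $\Lambda_X$. Their difference has entry $\lambda_u$ in position $h$ and is zero elsewhere. Hence $F(u\mid\beta')\le\Phi_{X\setminus\{h\}}$. By~\eqref{eq:unique}, the step $(\beta',\{u\})$ is degenerate. It was available when $u$ was added, which contradicts the fact that $u$ is not special.
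\end{proof}

\section{Proofs of Theorems~\ref{thm:all} and~\ref{thm:two}}\label{sec:other}

\subsection{Proof of Theorem~\ref{thm:all}}
We need a container theorem with polynomial dependence on its parameters. The following is a direct consequence of~\cite[Corollary~3.6]{st}.

\begin{thm}[Saxton and Thomason]\label{thm:st}
For every $k$ there is $C$ such that the following holds. Let $\mathcal H$ be $k$-uniform with average degree $d$, and let $0<\xi,\tau<1/2$ satisfy $\Delta_\ell(\mathcal H)\le\xi\tau^{\ell-1}d/C$ for $2\le\ell\le k$. Then there is a family of at most $\exp(C\tau v(\mathcal H)\log(1/\xi)\log(1/\tau))$ sets, each spanning at most $\xi e(\mathcal H)$ edges, such that every independent set lies in one of them.
\end{thm}

Write $\Gamma:=\Gamma_n$, $N:=|\Gamma|$ and $\eta:=\eps/10$. For a large constant $L$, let $S:=\Gamma^{(L)}=S'\oplus S''$, where $S''$ is the sum of the summands of order greater than $L$. Put $\Sigma:=\Lambda_A(S)$ and $\hat p:=\hat p(A,S)$. In the case of bounded exponent we take $L$ so large that $S''=0$, and omit everything below that concerns $S''$.

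The group $S''$ has at most $\log N/\log L$ summands. So for every $s\in\mathbb N$,
\begin{equation}\label{eq:torsion}
|S''/sS''|=|\{z\in S'':sz=0\}|\le N^{\log s/\log L}.
\end{equation}
The system $\Lambda_A(S')$ is subdirect, and a partition regular matrix has a solution in positive integers. Hence, if $L$ and then $n$ are large,
\begin{equation}\label{eq:near}
|S|/|\Sigma_{\{i\}}|\le N^\eta\ \text{ for all }i,\qquad\text{and}\qquad N^{-\theta-\eta}\le\hat p\le N^{-\theta+\eta}.
\end{equation}

\smallskip
{\bf The $0$-statement.} Collect the summands of $\Gamma$ of order at most $L$ into powers $H^{n_H}$ of non-isomorphic cyclic groups $H$. Colour each point of $\Gamma\setminus S$ by the list of pivot sequences of its components in these powers. This uses a number of colours depending only on $L$, and it leaves no monochromatic solution outside $S$. Now apply Lemma~\ref{lem:sunflower} to a set $W$ attaining $\hat p$. By~\eqref{eq:near} we have $d\le N^{-\eps/2}$, so w.h.p.\ $\lceil3/\eps\rceil$ further colours suffice for $S_p$.

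\smallskip
{\bf Supersaturation.} Fix $r$. We claim that, if $L$ and then $n$ are large,
\begin{equation}\label{eq:weaksuper}
\text{every $r$-colouring of $S$ has at least $N^{-\eta}|\Sigma|$ monochromatic solutions.}
\end{equation}
Let $h$ be the dimension of the rational kernel of $A$. By~\cite[Theorem~3.9]{fht}, also proved by Robertson~\cite{rob}, every $r$-colouring of $[M]^h$ has $\Omega(M^{h^2})$ monochromatic solutions to $Ax=0$. At most $hM^{h^2-1}$ solutions have linearly dependent rows. So there is a finite set $F\subseteq\mathbb Z^h$ such that every $r$-colouring of $F$ has a monochromatic solution whose rows span the rational kernel.

Choose $s\in\mathbb N$ divisible by the non-zero invariant factors of $A$, and such that the rows of each spanning solution in $F$ generate a lattice containing $s\ker_{\mathbb Z}A$. A uniformly random homomorphism $\mathbb Z^h\to S''$ maps such a solution to a uniformly random element of a subgroup of $\Lambda_A(S'')$. By the Smith normal form, this subgroup contains $s^2\Lambda_A(S'')$. By~\eqref{eq:torsion}, its index is at most $N^{2k\log s/\log L}\le N^{\eta/2}$ for large $L$. Here we use that $s$ does not depend on $L$.

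Let $G$ be the direct sum of the cores of the cyclic groups of prime power order at most $L$. Then $G$ is its own core, and $S'$ is a direct summand of a power of $G$. Take $T$ from Lemma~\ref{lem:supersat} for $G$ and $r^{|F|}$ colours. Given an $r$-colouring of $G^T\times F$, colour each point of $G^T$ by the colouring of $F$ above it. This yields a monochromatic solution in $G^T\times F$ whose first component is generic and whose second component is spanning.

Map $G^T$ to $S'$ by a random matrix followed by the projection, and independently map $\mathbb Z^h$ to $S''$ at random. Each of the boundedly many solutions just described is sent to a uniformly random element of a subgroup of $\Sigma$ of index at most $N^{\eta/2}$. Pulling back a colouring of $S$ and using the union bound proves~\eqref{eq:weaksuper}.

\smallskip
{\bf The $1$-statement.} Let $\mathcal H$ be the $k$-partite hypergraph of distinct solutions on $[k]\times S$. The proportion of solutions that are not distinct is at most $k^2\hat p=o(N^{-\eta})$. So the average degree is at least $|\Sigma|/(2|S|)$, while $\Delta_\ell(\mathcal H)\le\hat p^{\,\ell-1}|\Sigma|/|S|$. Theorem~\ref{thm:st} therefore applies with $\xi:=N^{-2\eta}$ and $\tau:=N^{-\theta+4\eta}$.

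If $S_p$ is not $(A,r)$-Rado, then there are containers $C_1,\dots,C_r$ such that $S_p$ misses
$$D:=\{z\in S:[k]\times\{z\}\not\subseteq C_\alpha\text{ for all }\alpha\in[r]\}.$$
Colour each point $z\notin D$ by an index $\alpha$ with $[k]\times\{z\}\subseteq C_\alpha$, and colour $D$ arbitrarily. Then~\eqref{eq:weaksuper} and~\eqref{eq:near} give
$$N^{-\eta}\le r\xi+k^2\hat p+kN^\eta|D|/|S|.$$
So $|D|\ge N^{-3\eta}|S|$, and $p|D|\ge N^{3\eta}\tau|S|$. There are $\exp(O(\tau|S|\log^2N))$ choices of containers, and $\tau|S|\ge\hat p|S|\ge1$. The union bound completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:two}}
Let $Z:=G^n_p$. Form the hypergraph whose edges are the point sets of the distinct solutions of $\Lambda_X$ in $Z$. Fix one solution $x$ for each edge, and call $x_j$ the \emph{head} of the edge. If $Z$ is $(\Lambda,2)$-Rado, take an edge-minimal subhypergraph that is not $2$-colourable.

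We use a standard property of this subhypergraph (see~\cite{fht,rr97}): for every edge $e$ and every $v\in e$, some edge meets $e$ exactly in $v$. To see it, properly colour all edges other than $e$ and then change the colour of $v$.

By Fact~\ref{fact:F}(c), adding an edge whose earlier points occupy a non-empty proper set $W$ of positions is a step of weight at most $g(W)\le1$. The hypotheses give a constant $\gamma'<1$ such that, whenever $|W|\ge2$,
\begin{equation}\label{eq:head}
g(W)\le\gamma',\qquad\text{and}\qquad g(W)=\frac{g(W\setminus\{j\})}{|G|\rho}\ \text{ if }j\in W.
\end{equation}
We find a grow sequence of bounded width and weight at most $\gamma'$. By Lemma~\ref{lem:prob}, this proves the theorem.

Start with any edge $e_1$ and its head $v_1$. Given $e_i$ and $v_i$, choose an edge $e_{i+1}$ that meets $e_i$ exactly in $v_i$. If it meets $e_1\cup\dots\cup e_{i-1}$, stop and put $t:=i$ and $f:=e_{i+1}$. Otherwise choose $v_{i+1}\in e_{i+1}\setminus\{v_i\}$, taking the head of $e_{i+1}$ if possible. When we stop, $t\ge2$ and the edge $e_t$ meets $U:=e_1\cup\dots\cup e_{t-1}\cup f$ exactly in $v_{t-1}$ and $v_t$. One of these two points is its head.

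Now grow a second path $e'_1:=e_t,e'_2,\dots$ in the same way, leaving $e_t$ through a point outside $U$. Stop at the first edge $f':=e'_{u+1}$ that meets $U\cup e'_1\cup\dots\cup e'_{u-1}$.

If $u=1$, add the edges in the order $e_1,\dots,e_{t-1},f,f',e_t$. The last edge has exactly three earlier points, including its head, and it has a new point because $|X|\ge4$. By~\eqref{eq:head}, its step has weight at most $\gamma'/(|G|\rho)$.

If $u\ge2$, use the order $e_1,\dots,e_{t-1},f,e_t,e'_2,\dots,e'_{u-1},f',e'_u$. The step adding $e_t$ has weight at most $1/(|G|\rho)$. The edge $e'_u$ has exactly two earlier points, so its step has weight at most $\gamma'$.

In both cases we take a point of $e_1$ as the root, and every edge then has both an earlier and a new point. The total weight is at most $\gamma'$. Every active point is the current end of a path or lies in one of $f,f',e_t,e'_u$, so the width is at most $4k+1$.\qed

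\section{Proofs of the applications}\label{sec:apps}

Let $A$ be the matrix of the equations $x_i-2x_{i+1}+x_{i+2}=0$ for $i\in[k-2]$. Over any finite abelian group $G$, its solutions are the tuples $(a+id)_{i\in[k]}$. These include the constant tuples, so $G_*=G$. If $|W|\ge2$ and $g$ is the greatest common divisor of the differences of elements of $W$, then $|\Lambda_A(G)_W|=|G||gG|$. The largest such $W$ has $\lfloor(k-1)/g\rfloor+1$ elements. Hence $\hat p(A,G)=\rho_k(G)$.

\begin{proof}[Proof of Theorem~\ref{thm:ap}]
The system is proper because $gG\ne0$ for $g\le k-1$, and $\rho=\rho_k(G)$. The tight sets of size at least two are the largest sets $W$ belonging to the maximisers $g$ in~\eqref{eq:rhok}. For such a set, $|gG|=\rho^{-(|W|-1)}$. The variables in $W$ are congruent modulo $K$ exactly when $gG\le K$. For $|K|=1/\rho$, this means that $|W|=2$ and $gG=K$. So the system is star-like precisely when $G$ is $k$-exceptional, and Theorem~\ref{thm:main} applies.
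\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apall}]
The $0$-statement follows from Lemma~\ref{lem:sunflower}, as $d\le|\Gamma|^{-\eps}$ for a set $W$ attaining $\hat p(A,\Gamma)$. It suffices to prove the $1$-statement along convergent subsequences. Here $\Gamma^{(L)}=\Gamma$ for every $L$, so $\rho_k(\Gamma)=|\Gamma|^{-\theta+o(1)}$. Also $\theta\ge\eps$ because $p\le1$. Apply Theorem~\ref{thm:all}(i) with $\eps/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{col:128}]
Let $G:=\mathbb Z_{128}$ and $\Lambda:=\Lambda_B(G)$. The entries of $B$ sum to $128$, so $G_*=G$. We have $|\Lambda|=|G|^3$. For $W\subsetneq[4]$ we have $|\Lambda_W|=|G|^{|W|}/4$ if $\{3,4\}\subseteq W$, and $|\Lambda_W|=|G|^{|W|}$ otherwise. Thus $\rho=128^{-2/3}$, and $[4]$ is the only tight set with more than one element. The hypotheses of Theorem~\ref{thm:two} hold with $X=[4]$ and $j=1$. The $1$-statement is Theorem~\ref{thm:main}(i).
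\end{proof}

\section{Concluding remarks}\label{sec:end}

Theorem~\ref{thm:main} shows how far condition (A5) of~\cite{fht} can be relaxed for powers of a fixed group. For many colours, the correct condition is that the system is not star-like. Some condition is needed: three-term progressions in $(\mathbb Z_2\times\mathbb Z_4)^n$ satisfy the other five hypotheses of the random Rado lemma, but not its conclusion.

We have not determined the threshold for every small value of $r$. Example~\ref{ex:many} shows that Rado sets of bounded size then play a role. For random hypergraphs, thresholds can also come from asymmetric Ramsey problems~\cite{gnpsst}, and similar behaviour may occur here. Nor have we found the exact exponent of a star-like system for a fixed $r$; parts (iii) and (iv) of Theorem~\ref{thm:main} give only its limit and show that the limit is never attained.

It would also be interesting to extend Theorem~\ref{thm:all} to all matrices in groups of unbounded exponent. Finally, sharp thresholds are known for van der Waerden's theorem in cyclic groups and for Schur's theorem in cyclic groups of prime order~\cite{fkss}. Our arguments say nothing about the best values of the constants $c$ and $C$.

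\end{document}
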